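\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry,booktabs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fd}{\mathfrak d}
\newcommand{\En}{\mathcal E}
\newcommand{\Nm}{\mathrm N}
\title{The Erd\H{o}s--Selfridge problem in global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Erd\H{o}s--Selfridge conjecture asserts that every distinct covering system of $\Z$ has an even modulus. We prove its analogue for the Gaussian integers, for every larger cyclotomic ring of $2$-power conductor, and for the Eisenstein integers, with the prime of least norm in the role of $2$. For function fields of genus at most $g$, Li, Wang, Wang, and Yi showed that a distinct covering system can exist only if the size of the constant field is at most exponential in $g$. We show that the largest possible size is asymptotic to $g^2/(\log g)^2$. For number fields of degree $n$, we show that the logarithm of the largest minimum modulus has order $n^2(\log n)^2/\log\log n$. The main tool is a distortion step in which the uncovered part of a fibre with covered proportion $\alpha$ receives density $1+\alpha$. It reduces non-covering to the estimation of one explicit series. The conjecture for $\Z$ itself remains open.
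\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $R$ be the ring of integers of a number field, or the ring of $S$-integers of a global function field. A \emph{distinct covering system} of $R$ is a finite family of residue classes $a_i+\fd_i$ with union $R$, whose \emph{moduli} $\fd_i$ are pairwise different nonzero proper ideals.

Erd\H{o}s~\cite{Erdos} first considered such systems for $R=\Z$ in 1950, and two questions have guided the subject since. One asks how large the least modulus can be. Hough~\cite{Hough} proved in 2015 that it is bounded. The other asks which primes must divide the moduli. According to the \emph{Erd\H{o}s--Selfridge conjecture} (see~\cite{Schinzel}), the prime $2$ cannot be avoided.

Hough and Nielsen~\cite{HN} showed in 2019 that $2$ and $3$ cannot both be avoided. Balister, Bollob\'as, Morris, Sahasrabudhe, and Tiba~\cite{BBMST22} introduced the \emph{distortion method}, and used it in~\cite{BBMST21} to settle the case of squarefree moduli. Recently, Dai, Li, Li, and Yi~\cite{DLLY} combined this method with a convex comparison. They proved that the least common multiple of an odd system is divisible by $45$, and that the least modulus of any distinct covering system is below $14000$.

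For a root of unity $\zeta$ of prime power order, $1-\zeta$ generates a prime ideal of $\Z[\zeta]$. The Erd\H{o}s--Selfridge conjecture is the statement obtained by putting $\zeta=-1$ in our first theorem.

\begin{theorem}\label{thm:cyclotomic}
Let $\zeta$ be a root of unity of order $3$ or of order $2^k$ with $k\ge2$. Then every distinct covering system of $\Z[\zeta]$ has a modulus divisible by $1-\zeta$. In particular, the Gaussian integers have no distinct covering system in which all moduli have odd norm.
\end{theorem}

All these rings do have distinct covering systems, and $1-\zeta$ is their prime of least norm. The corresponding statement fails in general, since $\Z[\sqrt{-2}]$ has a distinct covering system whose moduli all have odd norm. See Remark~\ref{rem:examples}.

\begin{remark}
We do not prove the conjecture for $\Z$, and we do not improve the bounds of~\cite{DLLY}. For the odd rational primes, the series in Corollary~\ref{cor:criterion} passes the critical value $1$ at the prime $13$.
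\end{remark}

In a function field with full constant field $\F_q$, every prime has norm at least $q$. The Erd\H{o}s--Selfridge problem then becomes the question of how large $q$ can be. Let $q(g)$ be the largest $q$ for which some ring of $S$-integers, in a function field of genus at most $g$ over $\F_q$, has a distinct covering system. Li, Wang, Wang, and Yi~\cite{LWWY} proved in 2025 that $q(g)$ is finite, and Wang~\cite{Wang} improved their estimate in 2026. Both bounds grow exponentially with $g$. We determine the true growth.

\begin{theorem}\label{thm:function}
As $g\to\infty$,
\[
q(g)=(1+o(1))\frac{g^2}{(\log g)^2}.
\]
\end{theorem}

Covering systems in number fields were studied by Kim~\cite{Kim}. Following Klein, Koukoulopoulos, and Lemieux~\cite{KKL}, Li, Wang, and Yi~\cite{LWY} bounded the least norm of a modulus by an unspecified constant depending on the field. We find the dependence on the degree for both of the questions above. Consider all distinct covering systems of rings of integers of degree $n$. Let $P(n)$ be the supremum of the least norm of a prime dividing some modulus, and let $M(n)$ be the supremum of the least norm of a modulus.

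\begin{theorem}\label{thm:degree}
The following estimates hold as $n\to\infty$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $(1/e-o(1))\,n\le\log P(n)\le(3/e+o(1))\,n$.
\item $\log M(n)\asymp n^2(\log n)^2/\log\log n$.
\end{enumerate}
\end{theorem}

Other recent work in these settings includes that of Balister and Walker Mackay~\cite{BW} on multiple coverings in a fixed global field, of Walker Mackay~\cite{WM} on polynomial rings, and of Chen~\cite{Chen} on density bounds over Dedekind domains.

\medskip
\noindent\textbf{Notation.}
The norm of an ideal is $\Nm\fd=|R/\fd|$, and $\mathbf1_C$ is the indicator of $C$. The letter $p$ denotes a rational prime. For real $q>1$, put
\begin{equation}\label{eq:G}
G(q)=1+\frac1q+\frac{2(q+3)}{(q-1)^2},
\qquad
\Sigma(q_1,q_2,\ldots)=\sum_{j}\frac1{(q_j-1)^2}\prod_{i<j}G(q_i),
\end{equation}
where the sequence may be finite or infinite. The function $G$ is decreasing and exceeds $1$. Hence $\Sigma$ does not decrease when terms are inserted or made smaller. For $x>0$,
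\begin{equation}\label{eq:G-bounds}
1+\frac3x\le G(1+x)\le1+\frac3x+\frac8{x^2}\le\exp\left(\frac3x+\frac7{2x^2}\right).
\end{equation}

\medskip
\noindent\textbf{Proof strategy.}
As in~\cite{Hough,BBMST22}, we expose the primes one at a time and maintain a measure on the uncovered points. Let $\En$ denote the relevant second moment. At a prime of norm $q$, the distortion step of~\cite{BBMST22} with parameter $\delta$ loses mass at most
\[
\frac{\En}{4\delta(1-\delta)(q-1)^2},
\]
and multiplies the bound for $\En$ by about $1+3/((1-\delta)q)$. The least loss therefore comes with a multiplier near $1+6/q$. A multiplier near $1+3/q$ requires a small $\delta$, and so a large loss.

In Section~\ref{sec:distortion} we remove this trade-off. With the density $1+\alpha$, the loss is at most $\En/(q-1)^2$ and the multiplier is at most $G(q)=1+3/q+O(q^{-2})$. The reason is that a fibre on which the density is high also loses mass, and the two effects cancel to first order in the second moment.

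Section~\ref{sec:cyclotomic} proves Theorem~\ref{thm:cyclotomic} by estimating the series~\eqref{eq:G}, with a small sieve for its tail. For Theorem~\ref{thm:function}, proved in Section~\ref{sec:function}, we treat the primes of degree at most two by a local lemma before starting the distortion. The matching coverings come from curves with many rational points. Section~\ref{sec:degree} proves Theorem~\ref{thm:degree}, and Appendix~\ref{app} records three short finite sums.

\section{Distortion with density \texorpdfstring{$1+\alpha$}{1+alpha}}\label{sec:distortion}

This section contains the non-covering criterion, two ways of choosing an initial measure, a tail estimate, and a sufficient condition for a covering to exist.

\subsection{The distortion step}
Fix a finite family of residue classes of $R$ with distinct nonzero proper moduli. Let $Q=\prod_{j=1}^s\fp_j^{b_j}$ be any common multiple of the moduli, with the primes in any order. Put
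\[
q_j=\Nm\fp_j,\qquad Q_j=\prod_{i\le j}\fp_i^{b_i},\qquad
X_j=R/Q_j\cong X_{j-1}\times R/\fp_j^{b_j}.
\]
A nonnegative measure on $X_j$ is \emph{admissible} if it vanishes on every class of the family whose modulus divides $Q_j$. It need not have total mass $1$.

A \emph{counting function} on $X_j$ is a function
\[
Y=\sum_{\fd\mid Q_j}\mathbf1_{C_\fd},
\]
where each $C_\fd$ is either empty or an arbitrary residue class modulo $\fd$. The unit ideal is included in the sum. The \emph{energy} of a measure $\mu$ on $X_j$ is
\[
\En(\mu)=\max_Y\int Y^2\,d\mu,
\]
the maximum being taken over all counting functions. By the Cauchy--Schwarz inequality, any two counting functions satisfy
\begin{equation}\label{eq:cs}
\int YY'\,d\mu\le\En(\mu).
\end{equation}

\begin{theorem}\label{thm:step}
Let $\mu$ be an admissible measure on $X_{j-1}$, and put $q=q_j$. There is an admissible measure $\mu'$ on $X_j$ such that
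\[
\mu'(X_j)\ge\mu(X_{j-1})-\frac{\En(\mu)}{(q-1)^2},
\qquad
\En(\mu')\le G(q)\En(\mu).
\]
\end{theorem}

\begin{proof}
Write $\fp=\fp_j$ and $b=b_j$. Let $B\subseteq X_j$ be the union of the classes of the family with moduli $\fd\fp^e$, where $\fd\mid Q_{j-1}$ and $1\le e\le b$. For $x\in X_{j-1}$, let $\alpha(x)$ be the proportion of $y\in R/\fp^b$ with $(x,y)\in B$. Define
\[
\mu'(x,y)=
\begin{cases}
(1+\alpha(x))\,q^{-b}\mu(x),&(x,y)\notin B,\\
0,&(x,y)\in B.
\end{cases}
\]
This measure is admissible, and the fibre above $x$ has mass $(1-\alpha(x)^2)\mu(x)$.

For fixed $e$, project the classes with moduli $\fd\fp^e$ to $X_{j-1}$. Since the moduli are distinct, the indicators of these projections add up to a counting function $Z_e$. We have $\alpha\le\sum_eq^{-e}Z_e$, so \eqref{eq:cs} gives $\int\alpha^2\,d\mu\le\En(\mu)/(q-1)^2$. This proves the first inequality.

Now let $Y$ be a counting function on $X_j$. Grouping its terms by the exponent of $\fp$, write
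\[
Y(x,y)=Y_0(x)+W(x,y),\qquad W=\sum_{e=1}^bW_e.
\]
Here $W_e(x,\cdot)$ is a sum of $Y_e(x)$ indicators of classes modulo $\fp^e$, and $Y_0,\ldots,Y_b$ are counting functions on $X_{j-1}$. Put
\[
U=\sum_{e\ge1}q^{-e}Y_e,\qquad
V=\sum_{e,e'\ge1}q^{-\max\{e,e'\}}Y_eY_{e'}.
\]
For fixed $x$ and uniform $y$, the mean of $W$ is $U$ and the mean of $W^2$ is at most $V$. Also $V\ge qU^2$, because $e+e'\ge\max\{e,e'\}+1$.

We integrate $Y_0^2$ exactly over the fibre. For the nonnegative term $2Y_0W+W^2$, we extend the density $1+\alpha$ to the covered points. This gives
\begin{equation}\label{eq:fibre}
\int Y^2\,d\mu'\le\int\bigl\{(1-\alpha^2)Y_0^2+(1+\alpha)(2Y_0U+V)\bigr\}\,d\mu.
\end{equation}
We claim that, for every $0\le\alpha\le1$, the integrand on the right is at most
\begin{equation}\label{eq:majorant}
\left(1+\frac1q\right)Y_0^2+\left(2+\frac4{q+1}\right)V.
\end{equation}
Since $V\ge qU^2$, the difference is at least
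\[
\left(\frac1q+\alpha^2\right)Y_0^2-2(1+\alpha)Y_0U+q\left(1-\alpha+\frac4{q+1}\right)U^2.
\]
This quadratic form has positive diagonal coefficients, and its determinant is
\[
(1+q\alpha^2)\left(1-\alpha+\frac4{q+1}\right)-(1+\alpha)^2
=(1-\alpha)\left(q\alpha^2-3\alpha+\frac{4(1+\alpha)}{q+1}\right).
\]
The last factor is at least $4/(q+1)-9/(4q)$, which is positive for $q\ge2$. This proves the claim.

By \eqref{eq:cs},
\[
\int V\,d\mu\le\En(\mu)\sum_{e\ge1}\frac{2e-1}{q^e}=\frac{q+1}{(q-1)^2}\,\En(\mu).
\]
Thus the integral of \eqref{eq:majorant} is at most $G(q)\En(\mu)$, and \eqref{eq:fibre} gives the second inequality.
\end{proof}

\begin{corollary}\label{cor:criterion}
If an admissible measure $\mu$ on $X_h$ satisfies
\[
\En(\mu)\,\Sigma(q_{h+1},\ldots,q_s)<\mu(X_h),
\]
then the family does not cover $R$. In particular, it does not cover $R$ if $\Sigma(q_1,\ldots,q_s)<1$.
\end{corollary}

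\begin{proof}
Repeated use of Theorem~\ref{thm:step} gives an admissible measure on $R/Q$ of positive mass. Any point in its support is uncovered. For the last assertion, take the unit mass on the single point $X_0$. Its energy is $1$.
\end{proof}

\subsection{Initial measures}
Suppose that $\mu$ is a measure on $X_h$ under which every class modulo a divisor $\fd$ of $Q_h$ has mass at most $(\Nm\fd)^{-1}\prod_{\fp_j\mid\fd}\gamma_j$. Two classes are either disjoint or meet in a class modulo the least common multiple of their moduli. There are $2e+1$ pairs of exponents with maximum $e$, so expanding $Y^2$ gives
\begin{equation}\label{eq:initial-energy}
\En(\mu)\le\prod_{j\le h}\left(1+\gamma_j\sum_{e\ge1}\frac{2e+1}{q_j^e}\right)
=\prod_{j\le h}\left(1+\gamma_j\frac{3q_j-1}{(q_j-1)^2}\right).
\end{equation}

Our first choice conditions on avoiding the classes with prime power moduli, as is done for the prime $3$ in~\cite{DLLY}.

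\begin{lemma}\label{lem:two}
If $q_1,q_2\ge3$, there is an admissible measure $\mu$ on $X_2$ with
\[
\mu(X_2)\ge1-\frac1{(q_1-2)(q_2-2)},\qquad
\En(\mu)\le\prod_{j=1}^2\left(1+\frac{3q_j-1}{(q_j-1)(q_j-2)}\right).
\]
\end{lemma}

\begin{proof}
The classes whose moduli are powers of $\fp_j$ occupy a proportion at most $1/(q_j-1)$ of the $j$-th coordinate. Take the uniform probability measure on the complement, and form the product over $j=1,2$. The hypothesis of \eqref{eq:initial-energy} holds with $\gamma_j=(q_j-1)/(q_j-2)$. The classes with moduli $\fp_1^e\fp_2^{e'}$, where $e,e'\ge1$, have total mass at most $1/((q_1-2)(q_2-2))$. We set the measure equal to zero on them, which does not increase the energy.
\end{proof}

The second choice is a local lemma of the kind used by Hough and Nielsen~\cite{HN}. The induction goes back to Shearer~\cite{Shearer}.

\begin{lemma}\label{lem:local}
Put $\sigma=\sum_{j\le h}1/(q_j-1)$. Suppose that $\lambda>1$ and
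\[
e^{\lambda\sigma}\le(1-1/\lambda)(q_j-1)\qquad(j\le h).
\]
Then there is an admissible probability measure on $X_h$ satisfying \eqref{eq:initial-energy} with every $\gamma_j=\lambda$.
\end{lemma}

\begin{proof}
For $T\subseteq\{1,\ldots,h\}$, let $Z(T)$ be the uniform probability of avoiding all classes of the family whose moduli involve only primes indexed by $T$. We prove by induction on $|T|$ that $Z(T\setminus\{j\})\le\lambda Z(T)$ for $j\in T$.

A class whose modulus has support $A$ is independent of the coordinates outside $A$. The union bound and the induction hypothesis therefore give
\[
\begin{aligned}
Z(T)&\ge Z(T\setminus\{j\})-\sum_{j\in A\subseteq T}Z(T\setminus A)\prod_{i\in A}\frac1{q_i-1}\\
&\ge Z(T\setminus\{j\})\left(1-\frac{e^{\lambda\sigma}}{q_j-1}\right)
\ge\frac{Z(T\setminus\{j\})}\lambda.
\end{aligned}
\]
As $Z(\varnothing)=1$, all $Z(T)$ are positive. Now take $T=\{1,\ldots,h\}$ and the uniform probability measure on the uncovered part of $X_h$. A class whose modulus $\fd$ has support $A$ has mass at most $Z(T\setminus A)/(Z(T)\Nm\fd)\le\lambda^{|A|}/\Nm\fd$.
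\end{proof}

\subsection{A tail bound and random coverings}

\begin{lemma}\label{lem:tail}
Let $y>0$ and $(\beta-3)y>8$. If $q_j-1\ge y+\beta j$ for all $j\ge1$, then
\[
\Sigma(q_1,q_2,\ldots)\le\frac1{(\beta-3)y-8}.
\]
\end{lemma}

\begin{proof}
Put $u_j=y+\beta j$, $c=3+8/y$, and $T_j=1/((\beta-c)u_j)$. By \eqref{eq:G-bounds}, $G(q_j)\le1+c/u_j$. Hence
\[
\frac1{(q_j-1)^2}+G(q_j)T_j\le\frac{u_j+\beta}{(\beta-c)u_j^2}
\le\frac1{(\beta-c)(u_j-\beta)}=T_{j-1}.
\]
Iterating this inequality bounds every partial sum by $T_0$.
\end{proof}

The constructions for Theorems~\ref{thm:function} and~\ref{thm:degree} use the following standard first-moment argument.

\begin{lemma}\label{lem:random}
Let $\mathcal D$ be a set of divisors of $Q$, not containing the unit ideal. If $\sum_{\fd\in\mathcal D}1/\Nm\fd>\log\Nm Q$, then $\mathcal D$ is the set of moduli of a distinct covering system.
\end{lemma}

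\begin{proof}
Choose one class for each modulus, uniformly and independently. The expected number of uncovered elements of $R/Q$ is $\Nm Q\prod_{\fd\in\mathcal D}(1-1/\Nm\fd)<1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cyclotomic}}\label{sec:cyclotomic}

Let $w$ be the number of roots of unity in $R=\Z[\zeta]$, so that $w=6$ or $w=2^k\ge4$, and put $d=\varphi(w)$. We use the decomposition law for cyclotomic fields. If $p\nmid w$ has order $f$ modulo $w$, then there are $d/f$ primes above $p$, each of norm $p^f$. In particular, these norms are $1$ modulo $w$, and each occurs at most $d$ times.

Take a family with distinct moduli, none of them divisible by $1-\zeta$. By enlarging $Q$, we may assume that its prime factors are all the primes other than $1-\zeta$ up to some large norm. We show that Corollary~\ref{cor:criterion} applies.

\subsection{The cases \texorpdfstring{$w=4,6,8$}{w=4,6,8}}

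\begin{lemma}\label{lem:sieve}
Let $\mathcal L$ be a set of $r$ rational primes not dividing $w$. Let $B$ be a multiple of $w$ such that every prime ideal dividing $w\prod_{\ell\in\mathcal L}\ell$ has norm at most $B+1$. Put
\[
\beta=\frac wd\prod_{\ell\in\mathcal L}\frac{\ell}{\ell-1},\qquad y=B-\beta d(2^r-1).
\]
If $q'_1\le q'_2\le\cdots$ are the norms exceeding $B+1$ of the prime ideals of $R$, then $q'_j-1\ge y+\beta j$.
\end{lemma}

\begin{proof}
These norms have the form $B+1+tw$ with $t\ge1$, and have no prime factor in $\mathcal L$. By inclusion and exclusion, at most $T\prod_{\ell\in\mathcal L}(1-1/\ell)+2^r-1$ values $t\le T$ have this property. Taking $T=(q'_j-1-B)/w$ gives $j\le(q'_j-1-B)/\beta+d(2^r-1)$.
\end{proof}

Order the primes by norm. For $w=4$, we start from Lemma~\ref{lem:two} with the two primes of norm $5$. For $w=6$, we start from the same lemma with the prime of norm $4$ and one prime of norm $7$. For $w=8$, we start from $X_0$. The initial bounds and the parameters for Lemma~\ref{lem:sieve} are as follows.
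\begin{center}
\begin{tabular}{ccccccc}
\toprule
$w$ & Mass & Energy & $B$ & $\mathcal L$ & $\beta$ & $(\beta-3)y-8$\\\midrule
$4$ & $8/9$ & $169/36$ & $500$ & $\{3,5,7\}$ & $35/8$ & $>595$\\
$6$ & $9/10$ & $85/18$ & $996$ & $\{5,7,11,13\}$ & $1001/192$ & $>1850$\\
$8$ & $1$ & $1$ & $200$ & $\{3,5\}$ & $15/4$ & $>108$\\
\bottomrule
\end{tabular}
\end{center}

Set $L=0$ and let $E$ be the initial energy bound. At each remaining prime of norm $q\le B+1$, make the update
\begin{equation}\label{eq:recursion}
(L,E)\longmapsto\left(L+\frac E{(q-1)^2},\ G(q)E\right).
\end{equation}
The resulting values are bounded in Table~\ref{tab:sums} of Appendix~\ref{app}. By Lemmas~\ref{lem:tail} and~\ref{lem:sieve}, the left side of the inequality in Corollary~\ref{cor:criterion} is at most $L+E/((\beta-3)y-8)$. For $w=4,6,8$, respectively, this is at most
\[
0.610+\frac{119}{595}<\frac89,\qquad
0.750+\frac{184}{1850}<\frac9{10},\qquad
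0.165+\frac{21}{108}<1.
\]
Thus the family is not a covering in these three cases.

\subsection{The case \texorpdfstring{$w\ge16$}{w at least 16}}

Now $d=w/2$. Both $3$ and $5$ have order $w/4$ modulo $w$, so exactly four primes divide $15$, each of norm at least $81$. We put them first. They contribute less than $0.001$ to $\Sigma$, and multiply its later terms by at most $G(81)^4<1.17$.

Order the other primes by norm. Their norms have the form $1+tw$ with $\gcd(1+tw,15)=1$. Let $t_1<t_2<\cdots$ be the positive integers $t$ with this property. Modulo $15$ they form a translate of the reduced residues, whose cyclic sequence of gaps is $1,2,3,1,3,2,1,2$. It follows that
\[
(t_1,\ldots,t_8)\ge(1,2,4,5,7,9,12,13)
\]
componentwise. Since $t_{i+8}=t_i+15$, we also have $t_i\ge(15i-20)/8$ for all $i$.

Divide the first $5d$ of these primes into five consecutive blocks of size $d$. The norms in the blocks are at least $1+tw$, with $t=1,2,4,5,7$, respectively. By \eqref{eq:G-bounds} and $w\ge16$,
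\[
G(1+tw)^d\le\exp\left(\frac3{2t}+\frac7{64t^2}\right)\le g_t,
\]
where
\[
(g_1,g_2,g_4,g_5,g_7)=(5,\ 2.18,\ 1.47,\ 1.36,\ 1.25).
\]
Summing a geometric series and using the lower bound in \eqref{eq:G-bounds}, we see that the value of $\Sigma$ on a single block is at most $(g_t-1)/(3tw)$.

The $j$-th prime after these blocks has norm $1+t_iw$ with $i\ge5+j/d$. Its norm minus $1$ is therefore at least $55w/8+15j/4$. By Lemma~\ref{lem:tail}, the value of $\Sigma$ on these primes is at most $(165w/32-8)^{-1}<0.215/w$.

The value of $\Sigma$ on all the primes not dividing $15$ is thus at most
\[
\frac1w\left(\frac43+\frac{5\cdot1.18}6+\frac{10.9\cdot0.47}{12}
+\frac{16.03\cdot0.36}{15}+\frac{21.8\cdot0.25}{21}+27.25\cdot0.215\right)<\frac{9.3}w.
\]
The full series is less than $0.001+1.17\cdot9.3/16<1$. Corollary~\ref{cor:criterion} applies, and Theorem~\ref{thm:cyclotomic} follows.

\begin{remark}\label{rem:examples}
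We recall a known construction; see~\cite[Section~3]{BW}. Let $\fp_1,\ldots,\fp_s$ be primes of norms $q_j$. Suppose that a box with sides $q_j-1$ is covered by sub-boxes, each obtained by fixing a different nonempty set of coordinates. Interpret the $j$-th coordinate as the first nonzero $\fp_j$-adic digit, and take another prime $\mathfrak q$, of norm $b$.

A sub-box with fixed set $A$ gives one class for each modulus $\prod_{j\in A}\fp_j^{e_j}$ with $1\le e_j\le b$. These classes cover everything outside $\bigcup_j\fp_j^b$. If $a_1,\ldots,a_b$ represent $R/\mathfrak q$, the classes $\fp_j^e\cap(a_e+\mathfrak q)$ cover the rest.

A prime of norm $2$ gives a box with one point, so every ring $\Z[\zeta]$ with $w=2^k$ has a distinct covering system. For $w=6$, the primes of norms $3,4,7,7$ give a $2\times3\times6\times6$ box. The fixed sets $\{1\},\{2\},\{1,2\}$ leave one $6\times6$ square, and the other twelve sets cover four rows, four columns, and the last four points. Finally, two primes of norm $3$ give a $2\times2$ box, which is covered by a row, a column, and a point. As $3$ splits in $\Z[\sqrt{-2}]$, taking $\mathfrak q$ odd gives an odd covering of that ring.
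\end{remark}

\section{Proof of Theorem~\ref{thm:function}}\label{sec:function}

\subsection{The upper bound}
Fix $\varepsilon>0$, let $g$ be large, and suppose that $q\ge(1+\varepsilon)g^2/(\log g)^2$. Since $\sqrt q\log q$ is increasing, there is $\eta\in(0,1)$, depending only on $\varepsilon$, such that
\begin{equation}\label{eq:genus}
2g\le(1-\eta)\sqrt q\log q.
\end{equation}
Let $R$ be a ring of $S$-integers of genus at most $g$ over $\F_q$, and let $N_k$ be the number of its primes of norm $q^k$. The Hasse--Weil bound (see~\cite[Chapter~5]{Stichtenoth}) gives $kN_k\le q^k+1+2gq^{k/2}$. By \eqref{eq:genus},
\[
N_1\le q+1+(1-\eta)q\log q,\qquad N_k\le q^k\quad(k\ge2).
\]

Given a family with distinct moduli, order the primes of $Q$ by norm, and let $\fp_1,\ldots,\fp_h$ be those of norm $q$ or $q^2$. Then
\[
\sigma=\sum_{j\le h}\frac1{q_j-1}\le(1-\eta)\log q+3.
\]
With $\lambda=1+\eta$ we have $e^{\lambda\sigma}\le e^6q^{1-\eta^2}$, so Lemma~\ref{lem:local} applies for large $g$. It gives an admissible probability measure $\mu$ with
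\[
\En(\mu)\le\exp\left(\lambda\sigma\,\frac{3q-1}{q-1}\right)=O\bigl(q^{3-3\eta^2}\bigr).
\]
For $k\ge3$, \eqref{eq:G-bounds} gives $G(q^k)^{N_k}\le e^5$. Consequently,
\[
\Sigma(q_{h+1},\ldots,q_s)\le\sum_{k\ge3}\frac{e^{5k}q^k}{(q^k-1)^2}=O(q^{-3}).
\]
The product of the last two bounds tends to $0$. By Corollary~\ref{cor:criterion}, $R$ has no distinct covering system. Hence $q(g)\le(1+\varepsilon)g^2/(\log g)^2$ for large $g$.

\subsection{The lower bound}
Put $m=\lceil2\log g\rceil+3$. By the Siegel--Walfisz theorem, there is a prime $r\equiv-1\pmod m$ with
\[
(1-o(1))\frac{2g}m\le r\le\frac{2g}m.
\]
Let $q=r^2=(1-o(1))g^2/(\log g)^2$, and consider the classical quotient of the Hermitian curve given by
\[
R=\F_q[x,y]/(y^m-x^r-x).
\]
The polynomial $x^r+x$ is separable and $\gcd(m,r)=1$. Thus the affine curve is smooth and absolutely irreducible, and its function field has one place at infinity and genus $(m-1)(r-1)/2\le g$; see~\cite[Chapter~6]{Stichtenoth}. In particular, $R$ is a ring of $S$-integers.

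The map $x\mapsto x^r+x$ is the trace from $\F_q$ to $\F_r$, and takes each value $r$ times. Since $m(r-1)\mid q-1$, exactly $1+m(r-1)$ elements $y\in\F_q$ have $y^m\in\F_r$. So $R$ has
\[
N=r+mr(r-1)
\]
primes of norm $q$. For large $g$ we have $(m-1)(q+1)\le N\le mq$. Let $Q$ be the product of these primes. Then
\[
\sum_{\fd\mid Q}\frac1{\Nm\fd}=\left(1+\frac1q\right)^N\ge e^{m-1}\ge e^2g^2,
\qquad
\log\Nm Q\le mq\log q\le5g^2.
\]
Lemma~\ref{lem:random}, applied to all divisors of $Q$ except the unit ideal, gives a distinct covering system of $R$. This completes the proof of Theorem~\ref{thm:function}.

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

In this section $n$ is large, and we use the estimates of Chebyshev and Mertens freely.

\subsection{Upper bounds}
Let $R$ be a ring of integers of degree $n$, and order the primes of $Q$ by norm. At most $n$ primes lie above each rational prime.

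For (i), fix $c>3/e$ and suppose that every prime dividing $Q$ has norm at least $y=e^{cn}$. The reciprocals of the prime powers in $[y,x]$ have sum $\log(\log x/\log y)+O(1/\log y)$, and $\log G(q)\le3/q+O(q^{-2})$. Using $t\le e^{t/e}$, we obtain
\[
\prod_{q_j\le x}G(q_j)\ll\left(\frac{\log x}{cn}\right)^{3n}\le x^{3/(ec)}\qquad(x\ge y).
\]
Therefore
\[
\Sigma(q_1,\ldots,q_s)\ll n\sum_{\substack{x\in\Z\\ x\ge y}}x^{3/(ec)-2}=o(1),
\]
and Corollary~\ref{cor:criterion} excludes a covering. Thus $P(n)\le e^{cn}$.

For (ii), put $z=n^{4n}$ and $\eta=\log\log n/\log z$, so that $z^\eta=\log n$. Let $\fp_1,\ldots,\fp_h$ be the primes of $Q$ with norm at most $z$. For $p\le z$, convexity gives $p^\eta\le1+z^\eta\log p/\log z$. Hence $\sum_{p\le z}p^{\eta-1}=O(\log n)$, and Rankin's bound gives
\[
\sum_{\substack{\fd\mid Q_h\\ \Nm\fd\ge M}}\frac1{\Nm\fd}
\le M^{-\eta}\prod_{p\le z}(1-p^{\eta-1})^{-n}
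\le M^{-\eta}e^{O(n\log n)}.
\]
This is at most $1/2$ if $\log M=Cn^2(\log n)^2/\log\log n$ with a large absolute constant $C$.

Suppose that every modulus has norm at least this $M$. Restrict the uniform probability measure on $X_h$ to the uncovered points. The resulting admissible measure $\mu$ has mass at least $1/2$. By \eqref{eq:initial-energy} with $\gamma_j=1$, its energy is at most $\prod_{j\le h}G(q_j)$. For $x\ge z$,
\[
\prod_{q_j\le x}G(q_j)\le\prod_{p\le x}G(p)^n\le(C'\log x)^{3n}\le x^{4/5},
\]
where $C'$ is absolute. The last inequality holds at $x=z$, and persists because $(\log x)^{3n}x^{-4/5}$ decreases for $\log x\ge15n/4$. Thus
\[
\En(\mu)\,\Sigma(q_{h+1},\ldots,q_s)\le n\sum_{\substack{x\in\Z\\ x>z}}x^{-6/5}=o(1).
\]
Corollary~\ref{cor:criterion} excludes a covering, so $M(n)\le M$.

\subsection{Lower bounds}
For every $z$ there is a number field of degree $n$ in which all $p\le z$ split completely. Indeed, take a monic integer polynomial that is Eisenstein at a prime above $z$ and is $p$-adically close enough to $\prod_{i=1}^n(X-i)$ for each $p\le z$. By Hensel's lemma it has $n$ roots in each of these rings $\Z_p$. In such a field, let $Q$ be the product of all primes of norm at most $z$. Then $\log\Nm Q\le2nz$.

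For (i), fix $0<c<1/e$ and take $z=e^n$. Let $\mathcal D$ consist of the nontrivial divisors of $Q$ whose prime factors all have norm at least $e^{cn}$. Then
\[
\sum_{\fd\in\mathcal D}\frac1{\Nm\fd}
=\prod_{e^{cn}\le p\le z}\left(1+\frac1p\right)^n-1
=\left(\frac1c+o(1)\right)^n>2nz.
\]
Lemma~\ref{lem:random} gives $P(n)\ge e^{cn}$.

For (ii), take $z=n^{n/2}$ and $k=\lfloor n\log n/(4\log\log n)\rfloor$. The reciprocal norms of the primes with norm in $(\sqrt z,z]$ add up to $(\log2+o(1))n$, and each is less than $z^{-1/2}$. We can therefore divide these primes into $k$ groups, each with reciprocal sum at least $n/(2k)\ge1/\log n$.

Let $\mathcal D$ consist of the divisors of $Q$ that have exactly one prime factor in each group. Then
\[
\sum_{\fd\in\mathcal D}\frac1{\Nm\fd}
\ge(\log n)^{-k}\prod_{p\le\sqrt z}\left(1+\frac1p\right)^n
\ge n^{-n/4}\,n^n>2nz.
\]
By Lemma~\ref{lem:random}, $\mathcal D$ is the set of moduli of a distinct covering system. All its members have norm at least $z^{k/2}$, so
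\[
\log M(n)\ge\left(\frac1{16}-o(1)\right)\frac{n^2(\log n)^2}{\log\log n}.
\]
This completes the proof of Theorem~\ref{thm:degree}.

\appendix
\section{Computational details}\label{app}

The recursion \eqref{eq:recursion} runs through the following norms in increasing order.

\smallskip
\noindent\emph{The case $w=4$.} We start from $E=169/36$. Each prime $p\equiv1\pmod4$ with $13\le p<500$ occurs twice, and each of $9,49,121,361$ occurs once.

\smallskip
\noindent\emph{The case $w=6$.} We start from $E=85/18$. Each prime $p\equiv1\pmod6$ with $13\le p<1000$ occurs twice, and each of $7,25,121,289,529,841$ occurs once.

\smallskip
\noindent\emph{The case $w=8$.} We start from $E=1$. Each of $17,41,73,89,97,113,137,193$ occurs four times, and each of $9,25,49,121,169$ occurs twice.

\smallskip
Table~\ref{tab:sums} gives upper bounds for $L$ and $E$ after all norms below $x$ have been processed. The recursion has no adjustable parameters and fewer than $170$ steps in each case, so it can be repeated on a pocket calculator.

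\begin{table}[htbp]
\centering
\caption{Upper bounds in the recursion \eqref{eq:recursion}}\label{tab:sums}
\begin{tabular}{r@{\qquad}rr@{\qquad}rr@{\qquad}rr}
\toprule
 & \multicolumn{2}{c}{$w=4$} & \multicolumn{2}{c}{$w=6$} & \multicolumn{2}{c}{$w=8$}\\
$x$ & $L$ & $E$ & $L$ & $E$ & $L$ & $E$\\\midrule
$20$   & $0.288$ & $17.4$ & $0.352$ & $19.2$ & $0.087$ & $4.82$\\
$50$   & $0.416$ & $31.9$ & $0.516$ & $36.6$ & $0.130$ & $9.61$\\
$100$  & $0.498$ & $49.3$ & $0.601$ & $55.7$ & $0.150$ & $14.8$\\
$200$  & $0.565$ & $77.3$ & $0.674$ & $86.7$ & $0.165$ & $21$\\
$500$  & $0.610$ & $119$  & $0.725$ & $136$  & & \\
$1000$ &         &        & $0.750$ & $184$  & & \\
\bottomrule
\end{tabular}
\end{table}

\end{document}
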